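\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Positively Curved Alexandrov Spaces of Cohomogeneity One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed, positively curved Alexandrov spaces of cohomogeneity one that are not smooth manifolds, in every dimension other than $7$ and $13$. Such a space has a fixed point, or is a quotient of a join of two homogeneous spaces, or belongs to an explicit list of quotients of spheres, the Cayley plane and the Berger space $B^{13}$. Conversely, all these spaces admit invariant metrics of positive curvature. In each of the dimensions $7$ and $13$ there is one further family of candidates. The classification also applies to Riemannian orbifolds with non-empty singular locus.
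\end{abstract}

\section*{Introduction}

A principal motive for studying actions of low cohomogeneity is the search for spaces of positive curvature. The homogeneous examples are classified (see \cite{WZ}). In cohomogeneity one, Verdiani \cite{Ve} and Grove, Wilking and Ziller \cite{GWZ} proved that, outside dimensions $7$ and $13$, the only simply connected Riemannian examples are the rank one symmetric spaces. The $7$-dimensional candidates left by \cite{GWZ} are treated in \cite{De,GVZ,VZ} and in the recent preprint \cite{PQ}.

Cohomogeneity one is the first level of symmetry at which singular Alexandrov spaces appear. Galaz-Garc\'ia and Searle \cite{GS} showed that a closed Alexandrov space whose orbit space is an interval is determined by a group diagram $(G,H,K_-,K_+)$. The spaces $\nu_\pm=K_\pm/H$, which we call the \emph{links}, are the spaces of directions normal to the two non-principal orbits, and they may be any positively curved homogeneous spaces. With no condition on the sign of the curvature, these spaces are classified up to dimension $4$ in \cite{GS}, and the simply connected ones up to dimension $7$ in \cite{GZ}. In positive curvature, their equivariant cohomology is studied in \cite{AZ}, and fixed point homogeneous actions are described by Harvey and Searle \cite{HS} and, for orbifolds, by Nienhaus and Wulle \cite{NW1}.

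The Riemannian classification rests on the Weyl group and on Wilking's connectedness lemma. For Alexandrov spaces the former need not exist \cite{GS} and the latter is false \cite{NW2}. In this article we classify the singular examples by other means.

Let a compact Lie group $\hat G$ act isometrically on two positively curved homogeneous spaces $Y_\pm$, where $S^0$ and $S^1$ are allowed, and transitively on $Y_-\times Y_+$. If $\Lambda\subset\hat G$ is closed and normal, we call the $\hat G/\Lambda$-space $(Y_-*Y_+)/\Lambda$ a \emph{twisted join}.

\begin{thma}
Let a compact connected Lie group $G$ act isometrically, with cohomogeneity one, on a closed, positively curved Alexandrov space $X$ of dimension at least $2$. Suppose that the action is not equivalent to a smooth action on a manifold or, more generally, that a link, say $\nu_-$, has diameter at most $\pi/2$. Then one of the following holds, up to equivariant homeomorphism. In (3) and (4), $G$ is replaced by a normal subgroup with the same orbits and is given up to local isomorphism.
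\begin{enumerate}
\item $G$ has a fixed point.
\item $X$ is a twisted join.
\item $X$ is one of the following spaces, where $n\geq2$ and $\Gamma$ is a closed subgroup:
\[
\begin{array}{l|l|l|l}
X&G&G/K_-&\nu_-\\ \hline
\C P^n,\ \C P^n/\Z_2&SO(n+1)&\R P^n&S^{n-1},\ \R P^{n-1}\\
\HH P^n/\Gamma,\ \Gamma\subset U(1)&SU(n+1)&\C P^n&S^{2n-1}/\Gamma\\
S^{8n+7}/Sp(2)&Sp(n+1)&\HH P^n&\HH P^{n-1}\\
\OO P^2/\Gamma,\ \Gamma\subset Sp(1)&Sp(3)&\HH P^2&S^7/\Gamma\\
S^{25}&F_4&\OO P^2&S^8\\
B^{13}/S^1&SU(4)&\R P^5&\C P^3
\end{array}
\]
In the first row $\Z_2$ is complex conjugation, and $G$ may also be $G_2$ if $n=6$ or $Spin(7)$ if $n=7$.
\item $\dim X=7$ or $13$, and, respectively, $G=Spin(4)$ or $Spin(6)$, $G/K_-=\R P^3$ or $\R P^5$, and $\nu_-$ is covered by $S^3$ or $S^7$. The link $\nu_+$ is a circle.
\end{enumerate}
\end{thma}

\begin{thmb}
Every closed cohomogeneity one Alexandrov space of type (1), (2) or (3) admits an invariant metric of positive curvature.
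\end{thmb}

Only type (1) requires proof. It includes the mapping cones of the homogeneous fibrations of the Wallach, Aloff--Wallach and Berger spaces over projective spaces, and the bundles need not be fat.

\begin{corc}
Let $X$ be as in Theorem A.
\begin{enumerate}
\item If $\dim X\geq26$, then $X$ is a suspension, a twisted join or a quotient of a round sphere, for the action of a normal subgroup with the same orbits.
\item The hypothesis on the links holds if $X$ is a Riemannian orbifold with non-empty singular locus. If, in addition, $\dim X\neq7,13$, then $X$ is homeomorphic to a quotient of a round sphere or of $\OO P^2$ by a compact group of isometries.
\end{enumerate}
\end{corc}

Two questions are left open. The families in (4) contain the cohomogeneity one Eschenburg and Bazaikin spaces and their orbifold analogues (cf.\ \cite{GWZ,FZ}), but we do not decide which of their other members are positively curved. We also do not treat singular metrics on smooth $G$-manifolds for which both links have diameter greater than $\pi/2$.

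The idea of the proof is that a link of small diameter forces the metric to decrease away from its orbit, as if that orbit were totally geodesic. This leaves only two possibilities: either $G=K_-K_+$, or $G/K_-$ is a projective space.

Section~\ref{s:pre} collects background. In Section~\ref{s:met} we study the metric along a normal geodesic, and in Section~\ref{s:dia} we derive the consequences for the group diagram. Theorem A, Theorem B and Corollary C are proved in Sections~\ref{s:A}, \ref{s:B} and \ref{s:C}.

\section{Preliminaries}\label{s:pre}

\subsection{Cohomogeneity one spaces}
Closed means compact and without boundary. We assume that $X$ has curvature at least $1$ and that the action is almost effective. Since $\pi_1(X)$ is finite, $X/G$ is an interval $[0,L]$. Fix a minimal geodesic $\gamma$ between the non-principal orbits, with isotropy groups $K_-,H,K_+$. By \cite[Theorem A and Proposition 4]{GS}, the space of directions at an endpoint of $\gamma$ is the join of a round sphere, tangent to the orbit, with the link $\nu_\pm$. The direction of $\gamma$ is $\xi_\pm=eH\in\nu_\pm$. A link is $S^0$, a circle of length at most $2\pi$, or a homogeneous manifold with $\sec\geq1$.

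A link of diameter greater than $\pi/2$ is a sphere \cite{GSh}, on which the action is linear. If both links are of this kind, $X$ is a smooth $G$-manifold. This explains the hypothesis of Theorem A.

If a closed subset of a link is not $\pi/2$-dense, the point farthest from it is unique, by Toponogov's theorem. Hence:
\begin{equation}\label{e:dense}
\begin{gathered}
\text{the orbits of a compact group of isometries of a link}\\
\text{are $\pi/2$-dense, unless the group has a fixed point.}
\end{gathered}
\end{equation}

We fix a bi-invariant inner product $Q$ on $\f g$, with norm $|\cdot|$, and identify $\f g^*$ with $\f g$. We write $\Pi_{\f k}\alpha=\alpha_{\f k}$ for the orthogonal projection onto $\f k$, and $\f n_\pm=\f k_\pm\cap\f h^\perp$.

\subsection{Homogeneous spaces}
Let $\nu=K/H$ be connected and positively curved, with $\dim\nu\geq2$. We use the classification in \cite[Tables A and B]{WZ} freely. Some simple ideal $\f k_s$ of $\f k$ is transitive on $\nu$. The universal cover $\tilde\nu$ is a rank one symmetric space, a flag manifold $W^6,W^{12},W^{24}$, a Berger space $B^7,B^{13}$, or an Aloff--Wallach space
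\[
W^7=W_{p,q}=SU(3)/\diag(z^p,z^q,\bar z^{p+q}),\qquad pq(p+q)\neq0.
\]
We need three further facts.

\smallskip\noindent\textbf{(F1)} Let $H\subset J\subset K$ with $\dim H<\dim J<\dim K$. Inspection of the isotropy representations shows that, up to finite covers, $\nu\to K/J$ is one of the following maps or a composition of two of them:
\begin{gather*}
S^{2n+1}\to\C P^n,\qquad S^{4n+3}\to\C P^{2n+1}\to\HH P^n,\qquad S^{15}\to S^8,\\
W^7\to W^6\to\C P^2,\qquad W^{12}\to\HH P^2,\qquad W^{24}\to\OO P^2,\qquad B^{13}\to\C P^4.
\end{gather*}
In particular $\chi(K/J)>0$.

\smallskip\noindent\textbf{(F2)} A compact connected group acting transitively on a simply connected rank one symmetric space preserves a symmetric metric, unique up to scale. On the other spaces $\tilde\nu$, the algebra $\f k_s$ is an ideal in the Lie algebra of every compact transformation group containing it. Both statements belong to the classification of transitive actions and their enlargements \cite{On}.

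\smallskip\noindent\textbf{(F3)} Let $K$ be connected and almost effective. Call a closed subgroup $R\supset H$ \emph{admissible} if $[\alpha,\beta]=[\alpha_{\f r},\beta_{\f r}]=0$ holds only for linearly dependent $\alpha,\beta\in\f h^\perp$. The group $K$ itself is admissible, except for the flag manifolds and for $W_{p,q}$ with $\f k=\f{su}(3)$ or $\f u(3)$. For a flag manifold, each of the three subgroups $U(2)$, $Sp(2)Sp(1)$ or $Spin(9)$ containing $H_0$ is admissible if it contains $H$. For $W_{p,q}$ with $p,q>0$, the upper block $U(2)$ times the center of $K$ is admissible, and it contains $N(H_0)$. See \cite{Wa,AW,WZ}.

\begin{lemma}\label{l:enl}
Let a compact Lie group $\hat K$ act on a connected manifold $\nu$. Let $K$ be a closed transitive subgroup with $\hat K=\hat K_0K$. If $K$ preserves a positively curved metric, then so does $\hat K$.
\end{lemma}

\begin{proof}
We may assume that $\dim\nu\geq2$ and, taking all lifts, that $\nu$ is simply connected. If $\nu$ is a rank one symmetric space, use the uniqueness in (F2). Otherwise $\hat K$ normalizes $\f k_s$. The standard metrics on $B^7$, $B^{13}$ and $W_{1,1}$ are invariant under the whole normalizer. On the remaining spaces the isotropy summands are pairwise inequivalent, so the given metric is invariant under the identity component of the normalizer.
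\end{proof}

\subsection{Curvature}
We describe an invariant metric $dt^2+g_t$ on $G/H\times I$ by its \emph{cometric}. This is the family of positive, $H$-equivariant operators $\Psi_t$ on $\f h^\perp$ with $g_t=Q(\Psi_t^{-1}\cdot,\cdot)$. We extend $\Psi$ to $\f h$ by any positive equivariant operator, and write $\Psi(\alpha,\beta)=Q(\Psi\alpha,\beta)$. For $\alpha,\beta\in\f h^\perp$ and $\lambda\in\R$, let $\cR=\langle R(U,V)V,U\rangle$, where $U=\Psi\alpha+\lambda\partial_t$ and $V=\Psi\beta$. Put
\begin{align*}
p&=[\alpha,\Psi\beta],\qquad q=[\beta,\Psi\alpha],\qquad Z=[\Psi\alpha,\Psi\beta],\\
D&=Z+\lambda\Psi'\beta-\Psi(p-q),\\
\kappa&=\Psi(p,p)+\Psi(q,q)-\Psi(p,q)-Q(Z,p-q)-\Psi([\alpha,\Psi\alpha],[\beta,\Psi\beta]),\\
\zeta&=Q(2q-p,\Psi'\beta)-Q([\beta,\Psi\beta],\Psi'\alpha),\\
\Delta&=\Psi'(\alpha,\alpha)\Psi'(\beta,\beta)-\Psi'(\alpha,\beta)^2.
\end{align*}
The following is a form of the usual curvature formula. The cubic term $\kappa$ appears in \cite{HT}.

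\begin{lemma}\label{l:curv}
For smooth $\Psi$,
\[
\cR=\kappa-\tfrac14\Delta+\lambda\zeta+\tfrac12\lambda^2\Psi''(\beta,\beta)-\tfrac34\Psi^{-1}(D,D)+\tfrac34\Psi^{-1}(Z_{\f h},Z_{\f h}).
\]
If $[\alpha,\beta]=0$, adding $s(t)\Id$ to $\Psi$ changes neither $\kappa$ nor $\zeta$. If $s$ is constant, it does not change $D$ either.
\end{lemma}

\begin{proof}
The last term is O'Neill's term for $G\to G/H$, so we work on $G\times I$. Let $W=[U,V]=Z+\lambda\Psi'\beta$. Koszul's formula gives
\begin{gather*}
\nabla_UU=-\Psi[\alpha,\Psi\alpha]+\tfrac12\Psi'(\alpha,\alpha)\partial_t,\\
\nabla_UV+\nabla_VU=-\Psi(p+q)+\Psi'(\alpha,\beta)\partial_t,\\
\langle\nabla_WV,U\rangle=\tfrac12\langle W,W\rangle-\tfrac12Q(p-q,W),
\end{gather*}
and the analogue of the first line for $V$. Substitute these in
\[
\cR=U\langle\nabla_VV,U\rangle-\langle\nabla_UU,\nabla_VV\rangle+\langle\nabla_UV,\nabla_VU\rangle-\langle\nabla_WV,U\rangle
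\]
and complete the square in $W$. The last assertions follow by substitution, since $\ad\alpha$ and $\ad\beta$ commute.
\end{proof}

A Cheeger deformation along $G$ replaces $\Psi$ by $\Psi+s\,\Id$ with $s>0$. One along a subgroup $J$ acting isometrically on the right replaces $\Psi$ by $\Psi+s\Pi_{\f j}$. By O'Neill's formula, for fixed $\alpha,\beta,\lambda$,
\begin{equation}\label{e:cheeger}
\cR\text{ increases by at least }\tfrac14s^3|[\alpha,\beta]|^2\text{ or }\tfrac14s^3|[\alpha_{\f j},\beta_{\f j}]|^2,\text{ respectively.}
\end{equation}

\section{The metric along a normal geodesic}\label{s:met}

Statements made at $t=0$ have obvious counterparts at $t=L$. For $v\in\f g$ let
\[
\|v\|_t=\lim_{\e\to0}d(\gamma(t),\exp(\e v)\gamma(t))/|\e|,
\]
which exists by subadditivity.

\begin{lemma}\label{l:reg}
The principal part of $X$ is locally isometric to $G/H\times(0,L)$ with the metric $dt^2+g_t$, where $g_t(v,v)=\|v\|_t^2$ is a locally Lipschitz family of Riemannian metrics. Moreover
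\begin{equation}\label{e:lip}
\|v\|_s\leq\frac{L-s}{L-t}\,\|v\|_t\qquad(0\leq s\leq t<L).
\end{equation}
\end{lemma}

\begin{proof}
Half the squared distance to $G/K_+$ is $1$-concave, and its gradient curves run along the geodesics $g\gamma$. By the distance estimate for gradient flows \cite[\S2.1]{P1}, the map $g\gamma(t)\mapsto g\gamma(s)$ is $\frac{L-s}{L-t}$-Lipschitz. This gives \eqref{e:lip}. Using both ends, we see that the principal part is locally bi-Lipschitz to the product of an interval with one principal orbit, taken with its length metric.

An invariant length metric on $G/H$ is of Carnot--Finsler type \cite{Be}. Ours has Hausdorff dimension at most $\dim X-1=\dim G/H$, so it is Finsler \cite{Mi}. Thus $(gH,t)\mapsto g\gamma(t)$ is locally bi-Lipschitz.

By \cite{Ki} and homogeneity, this map has a metric differential along the whole $t$-orbit for almost every $t$. The differential is a norm isometric to the tangent cone, and hence Euclidean. It restricts to $\|\cdot\|_t$ on the orbit, and $\partial_t$ is a unit normal because $t$ is $1$-Lipschitz. By continuity, $\|\cdot\|_t$ is Euclidean for every $t\in(0,L)$. Finally, a Lipschitz curve has $t'=0$ at almost every time that it spends in the exceptional null set of levels. Its length is therefore the Riemannian one.
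\end{proof}

Let $\Psi_t$ be the cometric of $g_t$. Subadditivity and compactness give
\[
d(\gamma(0),\exp(v)\gamma(0))\geq c|v|
\]
for small $v\perp\f k_-$. Hence smooth functions on $G/K_-$ are Lipschitz for $d$. It also follows that $|\alpha|_0=\max\{Q(\alpha,v):\|v\|_0\leq1\}$ is a finite, $K_-$-invariant norm on $\f k_-^\perp$. By \eqref{e:lip},
\begin{equation}\label{e:limsup}
\limsup_{t\to0}\Psi_t(\alpha,\alpha)\leq|\alpha|_0^2\qquad(\alpha\perp\f k_-).
\end{equation}
For $v\in\f k_-$, hinge comparison gives $\|v\|_t\leq Ct$. So $\Psi_t(\alpha,\alpha)\to\infty$ as $t\to0$ if $\alpha\not\perp\f k_-$.

\begin{lemma}\label{l:HJ}
Let $x=\gamma(t_0)$ and $t_0<t_0+a<L$. If $t_0=0$, assume that $t^2\Psi_t$ is bounded near $0$. For $\alpha\perp\f g_x$ and $v\in\f g$ we have, locally uniformly in $\alpha$ and $v$,
\[
d(\gamma(t_0+a),\exp(\e v)x)^2\geq a^2+\e^2\Big(2Q(\alpha,v)-\frac1a\int_{t_0}^{t_0+a}\Psi_t(\alpha,\alpha)\,dt\Big)+o(\e^2).
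\]
\end{lemma}

\begin{proof}
Choose a smooth function $u$ on $G/G_x$ with $u(x)=0$ and $du_x=\alpha/a$. Let $\alpha_g\perp\f g_x$ be the pullback of $du_{gx}$ by $g$, and put
\[
F(g\gamma(t))=t-t_0-\e u(gx)-\frac{\e^2}2\int_{t_0}^t\Psi_s(\alpha_g,\alpha_g)\,ds.
\]
The orbital differential of the integral has bounded length. If $t_0=0$, this is because its $Q$-norm is $O(t)$, by \eqref{e:limsup}, while $\Psi_t=O(t^{-2})$. Hence
\[
|dF|^2=\big(1-\tfrac12\e^2\Psi(\alpha_g,\alpha_g)\big)^2+\e^2\Psi(\alpha_g,\alpha_g)+O(\e^3)=1+O(\e^3).
\]
If $t_0=0$, then $F$ is also $O(\e)$-Lipschitz on $G/K_-$. So $F$ is $(1+O(\e^3))$-Lipschitz along a minimal geodesic between the two points. Evaluate $F$ at these points and square.
\end{proof}

The first part of the next proposition is known for smooth metrics \cite{VZ}. Once $\Psi$ is known to be convex, $\dot\Psi$ will denote any convex combination of its left and right derivatives at a given time.

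\begin{proposition}\label{p:conv}
\begin{enumerate}
\item For $0\neq\alpha\in\f h^\perp$, the function $\Psi_t(\alpha,\alpha)$ is strictly convex and $\Psi_t(\alpha,\alpha)^{-1/2}$ is concave. In particular $t^2\Psi_t$ is bounded near $0$.
\item For every $t$, every $\dot\Psi$, and linearly independent $\alpha,\beta\in\f h^\perp$, the expression for $\cR$ in Lemma~\ref{l:curv}, with $\lambda=0$ and $\Psi'=\dot\Psi$, is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x=\gamma(t_0)$ be principal and $x_\e=\exp(\e\Psi_{t_0}\alpha)x$. Triangle comparison gives
\[
d(\gamma(t_0-a),x_\e)^2+d(\gamma(t_0+a),x_\e)^2\leq2a^2+2d(x,x_\e)^2.
\]
By Lemma~\ref{l:HJ}, applied on both sides of $t_0$, the value $\Psi_{t_0}(\alpha,\alpha)$ is at most the mean of $\Psi_t(\alpha,\alpha)$ over $[t_0-a,t_0+a]$. So $\Psi$ is convex, and it has a second order expansion at almost every $t_0$.

At such a time, distances in a ball of radius $r$ agree, up to a factor $1+o(r^2)$, with those of the smooth metric given by the Taylor polynomial. An error of this size does not affect the leading term in the four-point comparison. The smooth metric therefore has $\sec\geq1$ at $t_0$. Thus $\cR\geq|U\wedge V|^2$ almost everywhere.

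Apply this to planes containing $\partial_t$. By the Cauchy--Schwarz inequality, $\phi=\Psi(\alpha,\alpha)$ satisfies $\phi''\geq\frac32\phi'^2/\phi+2\phi$. This holds in the sense of measures, since $\phi$ is convex, and (1) follows.

For $\lambda=0$ the inequality passes to both one-sided derivatives at every $t$. These differ by a semidefinite form, so $-\Delta$ is concave on the segment between them. This proves (2).
\end{proof}

The next inequality replaces the second fundamental form of a singular orbit.

\begin{proposition}\label{p:end}
Let $\alpha\perp\f k_-$ and $0<a<L$. There are $r\geq0$ and $\eta\in\nu_-$ such that, for all $k\in K_-$,
\[
\frac1a\int_0^a\Psi_t(\Ad_k^{-1}\alpha,\Ad_k^{-1}\alpha)\,dt\geq|\alpha|_0^2+r\cos d(k\xi_-,\eta).
\]
In particular, if $\diam\nu_-\leq\pi/2$ and $\alpha\neq0$, then $\Psi_t(\alpha,\alpha)$ is strictly increasing.
\end{proposition}

\begin{proof}
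Let $o=\gamma(0)$. Choose $v$ with $Q(\alpha,v)=\|v\|_0^2=|\alpha|_0^2$, and put $x_\e=\exp(\e v)o$. Since the space of directions at $o$ is a join, the angle between $k\xi_-$ and a geodesic to $x_\e$ has cosine $s_\e\cos d(k\xi_-,\eta_\e)$. Here $s_\e\geq0$ and $\eta_\e\in\nu_-$ do not depend on $k$. Hinge comparison gives
\[
d(k\gamma(a),x_\e)^2\leq a^2+\e^2\big(|\alpha|_0^2-r_\e\cos d(k\xi_-,\eta_\e)\big)+o(\e^2)
\]
with $r_\e\geq0$. Compare this with Lemma~\ref{l:HJ}. Taking $k\xi_-=\eta_\e$ shows that $r_\e$ is bounded, and we pass to a subsequential limit.

If $\diam\nu_-\leq\pi/2$, the cosine is non-negative. By \eqref{e:limsup}, all the means of the strictly convex function $\Psi_t(\alpha,\alpha)$ are then at least its limit at $0$. Hence it is strictly increasing.
\end{proof}

Our main obstruction adapts an argument for homogeneous spaces from \cite[\S1]{WZ}.

\begin{lemma}\label{l:obs}
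\begin{enumerate}
\item Let $\alpha,\beta\in\f h^\perp$ be linearly independent. Suppose that $[\alpha,\beta]=0$, $\Psi\alpha=\psi\alpha$ and $\dot\Psi(\alpha,\alpha)=\dot\Psi(\alpha,\beta)=0$. Then $p=[\alpha,\Psi\beta]$ satisfies $\Psi(p,p)>\psi|p|^2$.
\item Let $\f w\subset\f h^\perp$ be a sum of isotypic components that is orthogonal to neither $\f k_-$ nor $\f k_+$. For some $t$ and some $\dot\Psi$, the form $\dot\Psi$ is not definite on the top eigenspace of $\Psi_t|_{\f w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $q=0$ and $Z=\psi p$. By equivariance, $p_{\f h}=[\Psi\alpha,\beta]_{\f h}=0$. So $\kappa=\Psi(p,p)-\psi|p|^2$ and $\Delta=0$, and Proposition~\ref{p:conv}(2) applies.

In (2) the top eigenvalue tends to infinity at both ends, so it has a minimum. At that time the right derivative of $\Psi$ is not negative definite on the top eigenspace, and the left derivative is not positive definite on it. So some convex combination is neither.
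\end{proof}

\section{Restrictions on the group diagram}\label{s:dia}

We begin with diagrams that factorize $G$. The last construction in the proof is a form of the description of fixed point homogeneous spaces in \cite{HS}.

\begin{proposition}\label{p:join}
If $\f g=\f k_-+\f k_+$, then $G$ has a fixed point or $X$ is a twisted join.
\end{proposition}

\begin{proof}
We have $G=K_-K_+$. With $J=K_-\cap K_+$, it follows that $G/J=G/K_-\times G/K_+$ and $G/K_\mp=K_\pm/J$. Assume $K_\pm\neq G$. Then both factors and both links are connected and have positive dimension.

Suppose first that $\dim J=\dim H$ and $\dim\nu_\pm\geq2$. The universal cover of $G/H$ is then $\tilde\nu_-\times\tilde\nu_+$. Let $\hat G$ be the compact group of all lifts of elements of $G$. It acts on each factor. The stabilizer of a point of $\tilde\nu_\mp$ consists of lifts of elements of $K_\pm$, and it meets every component of $\hat G$. By Lemma~\ref{l:enl}, $\hat G$ preserves positively curved metrics on both factors. Thus $X=(\tilde\nu_-*\tilde\nu_+)/\pi_1(G/H)$ is a twisted join.

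In the other cases we claim that, after renaming the ends, $G$ has a closed connected normal subgroup $N\subset K_+$ that is transitive on $\nu_+$. If $\dim J=\dim H$ and $\nu_-$ is a circle, then $G/K_+$ is a circle and $N=(K_+)_0$ will do.

If $\dim J>\dim H$, then $\chi(G/J)>0$ by (F1), so $J$ has maximal rank. Hence $\f k_-^\perp$ is a sum of root spaces and lies in $\f k_+$. So does the ideal $\f k_-^\perp+[\f k_-^\perp,\f k_-^\perp]$ of $\f g$, which is transitive on $K_+/J$. This ideal contains the transitive simple ideal of $\f k_+$. Otherwise it would commute with it, and so act trivially on $K_+/J$, because $\chi(K_+/J)>0$. The claim follows.

Now $G=NK_-$. The normal subgroup $N\cap K_-$ of $K_-$ is not transitive on $\nu_-$, since $K_+\neq G$. Its image in the effective group of $\nu_-$ therefore centralizes a transitive subgroup, and so acts freely. Thus $N\cap H$ is normal in $K_-$.

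Let $\hat G=N\rtimes K_-$ act on $\nu_-$ through $K_-$, and on $\nu_+=N/(N\cap H)$ by $(n,k)[m]=[nkmk^{-1}]$. The subgroup $N\rtimes H$ acts on $\nu_+$ through $K_+$, so Lemma~\ref{l:enl} applies. The isotropy groups of $\hat G$ on $\nu_-*\nu_+$ map onto $H$, $K_-$ and $K_+$ under $\hat G\to G$. Hence $X$ is the quotient of $\nu_-*\nu_+$ by the kernel of this map.
\end{proof}

\emph{For the rest of this section and the next we assume that}
\[
\diam\nu_-\leq\pi/2\qquad\text{and}\qquad\cA:=(\f k_-+\f k_+)^\perp\neq0.
\]
The following is a short form of linear primitivity (cf.\ \cite{Wi,GWZ}). We write $w\cA$ for $\Ad_w\cA$, and similarly for other subspaces.

\begin{proposition}\label{p:prim}
The link $\nu_+$ is a sphere and $K_-\cap K_+=H$. If $w\in K_+$ satisfies $w\xi_+=-\xi_+$, then $\cA\cap w\cA=0$, that is,
\begin{equation}\label{e:prim}
\f g=\f k_-+\f k_++w\f k_-.
\end{equation}
\end{proposition}

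\begin{proof}
For $0\neq\alpha\in\cA$, the function $\Psi_t(\alpha,\alpha)$ is strictly increasing. By \eqref{e:limsup} at $t=L$, it stays below $|\alpha|_L^2$. Proposition~\ref{p:end} at $t=L$ then shows that the set
\[
C_\alpha=\{k\xi_+:k\in K_+,\ \Ad_k^{-1}\alpha\in\cA\}
\]
is not $\pi/2$-dense in $\nu_+$. It contains $\xi_+$, so $\diam\nu_+>\pi/2$ and $\nu_+$ is a sphere.

The set $C_\alpha$ also contains the orbit of $\xi_+$ under $K_-\cap K_+$. By \eqref{e:dense} this group fixes a point of $\nu_+$. It is thus conjugate into $H$, and so equal to $H$.

Finally, the antipodal map is an isometry of every homogeneous metric on a sphere. So $\{\xi_+,-\xi_+\}$ is $\pi/2$-dense by \eqref{e:dense}. Hence $-\xi_+\notin C_\alpha$, which means that $\alpha\notin w\cA$.
\end{proof}

Note that $w$ normalizes $H$ and $w^2\in H$.

\begin{proposition}\label{p:iso}
If $\dim\nu_+\geq2$, then $H_0$ is transitive on the unit sphere of $\f n_+$.
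\end{proposition}

\begin{proof}
Otherwise $K_+$ has a simply connected normal subgroup $S$ that acts on $\nu_+$ as $SU(m)$ on $S^{2m-1}$, as $Sp(m)$ on $S^{4m-1}$, or as $Spin(9)$ on $S^{15}$. We take $w\in S$, and let $\f k_s$ be the transitive ideal of $\f k_-$.

\smallskip\noindent\textbf{Case: $S$ contains $-\Id$.} Let $w=-\Id$, and let $\f g^\pm$ be the eigenspaces of $\Ad_w$. Then $\f k_+\subset\f g^+$, and $\f g^-\neq0$ because $w\cA\neq\cA$. By \eqref{e:prim}, $\f k_-$ projects onto $\f g^-$. So $K_-$ is transitive on the inner symmetric space $G/G^w$, with isotropy group containing $H_0$. By (F1) and (F2), this space has rank one.

Thus $\f g^-$ lies in one simple ideal $\f g_1$, and $\f s$ embeds in $\f g_1^+$. The representation of $S$ on $\f g^-$ lifts to the spin group, and $w^2=e$. Hence $4$ divides $\dim\f g^-$. In such dimensions the isometry algebra of an inner rank one symmetric space has no proper transitive subalgebra. So $\f k_-$ projects onto $\f g_1$, and $\f k_-\cap\f g_1$ is an ideal of $\f g_1$. It is not $\f g_1$, since $w\f k_-\neq\f k_-$. By \eqref{e:prim},
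\[
\dim\f g_1\leq\dim\f g/\f k_-\leq\dim\f n_++\dim\f g^-.
\]
It follows that $\dim\f g_1^+\leq\dim\f n_+\leq\dim\f s\leq\dim\f g_1^+$. So $\f g_1^+=\f s=\f{su}(2)$. Then $\f g_1$ has rank one and $\dim\f g^-=2$, a contradiction.

\smallskip\noindent\textbf{Case: $S=SU(m)$ with $m$ odd.} Let $S_1=S\cap H=SU(m-1)$. The $S$-module $\cM=\f k_+^\perp$ is non-trivial, since $w\cA\neq\cA$. As $H$-modules, $\cM/\cA\cong\f n_-$, and $w\cA$ embeds in this quotient. So $\cM$ embeds in $\f n_-\oplus\f n_-$ as an $S_1$-module, and $\f s_1$ is a factor of the effective isotropy algebra of $\nu_-$.

If $m\geq5$, this gives $\dim\f n_-\leq2m-1$ and $\dim\cM\leq4m-2$. If $m=3$, every irreducible $S$-module has $S_1$-fixed vectors, so $\f n_-$ has them too. This leaves $\tilde\nu_-=S^5,S^7,\C P^3,W^{12}$, with $\f n_-$ a sum of trivial and standard $S_1$-modules. In either case $\cM$ is the sum of a trivial module and $r\geq1$ copies of $\C^m$. So $\f n_-$ has $S_1$-fixed vectors, and there are three possibilities.

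\emph{(i) $\f k_s=\f{su}(m)$ and $\tilde\nu_-=S^{2m-1}$.} Counting fixed vectors gives $\cM=\C^m$. Then $\cA$ is a line fixed by $S_1$, and $w$ acts on it by $-1$. This contradicts $\cA\cap w\cA=0$.

\emph{(ii) $m=3$ and $\tilde\nu_-=W^{12}$.} The two other $Sp(1)$ factors of $H_0$ act trivially on $\f n_+$ and commute with $w$. The $Sp(3)$-module $\f g/\f k_-$ restricts to $\f n_+\oplus\cA$, so it has dimension at most $17$. The non-trivial irreducible modules available are $\HH^3$ and the $14$-dimensional one, and the summand $\C^2\subset\f n_+$ can only come from $\HH^3$. But $\HH^3$ also has a summand on which $S_1$ acts trivially and exactly one other factor acts non-trivially. Neither $\f n_+$ nor $\f n_-$ has such a summand.

\emph{(iii) $m=3$ and $\f k_s=\f{sp}(2)$.} Here $r\leq2$. The simple ideal $\f g_1$ containing $\f s_1$ also contains $\f s$ and $\f k_s$. It is the sum of $\f s_1$, the centralizer $\f z$ of $\f s_1$ in $\f g_1$, and $r+1$ copies of $\C^2$. So $\f s_1$ is a long root subalgebra, and by \cite{Wo}, $\f g_1$ is one of $\f{sp}(3)$, $\f{sp}(4)$, $\f g_2$, $\f{su}(4)$, $\f{su}(5)$, $\f{so}(7)$. A long root subalgebra of $\f{sp}(n)$ lies in no $\f{su}(3)$, and $\f g_2$ contains no $\f{sp}(2)$. If $\f g_1=\f{su}(4)$, then $\f g_1=\f k_s+\f s$, so $\cA\perp\f g_1$ and $w$ fixes $\cA$.

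In the last two cases, project \eqref{e:prim} to $\f z$. For $\f{su}(5)$ we have $\f z=\f u(3)$. The normalizer of $\f k_s$ contributes at most $4$ dimensions, $w\f k_s$ contributes $3$, and $\f s$ contributes $1$. This is less than $9$. For $\f{so}(7)$ we have $\f z=\f{su}(2)\oplus\f{so}(3)$. Both $\f k_s$ and $w\f k_s$ contribute the first ideal, and the normalizer $\f u(3)$ of $\f s$ contributes $2$ dimensions. This is less than $6$.
\end{proof}

Let $B=G/K_-$, $o=eK_-$ and $y=wo\neq o$. The element $w$ interchanges $o$ and $y$, and $H$ fixes both.

\begin{proposition}\label{p:proj}
$B$ is a projective space $\mathbb FP^n$ with $n\geq2$ and $\dim_\R\mathbb F=\dim\nu_+$, and $K_-y$ is the cut locus of $o$. A normal subgroup of $G$ that is almost effective on $B$ has the same orbits on $X$ as $G$. Up to covering, it is $SO(n+1)$, $G_2$, $Spin(7)$, $SU(n+1)$, $Sp(n+1)$ or $F_4$.
\end{proposition}

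\begin{proof}
By \eqref{e:prim},
\begin{equation}\label{e:trans}
T_yB=T_y(K_-y)+T_y(K_+y).
\end{equation}
The normal space to $K_-y$ is non-zero, since $K_-$ fixes $o$, and it is a quotient of $\f n_+$. By Proposition~\ref{p:iso} it is isomorphic to $\f n_+$, and $K_-$ acts on $B$ with cohomogeneity one. Moreover $\dim B=\dim\nu_++\dim\cA\geq2$. So $K_-$ is transitive on the unit sphere of $T_oB$. Hence $B$ is a rank one symmetric space, and the effective group is one of those listed \cite[\S8.12]{Wo2}. Since $\dim\nu_+<\dim B$, the orbit $K_-y$ is not a point.

If $\dim\nu_+\geq2$, the orbit $K_-y$ has codimension at least $2$, so it is the cut locus of $o$ in a projective space.

If $\dim\nu_+=1$, we may take $w=\exp Y$ with $Y\in\f n_+$. Suppose that $o$ and $y$ are joined by a unique minimal geodesic $\sigma$. The inner product of the Killing field $Y$ with $\sigma'$ is constant. It is zero, because $w$ preserves $Y$ and reverses $\sigma$. This contradicts \eqref{e:trans}. So $K_-y$ is again the cut locus, and it has codimension one.

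Write $\f g=\f g_B\oplus\f g'$, where $\f g'\subset\f k_-$ is the kernel on $B$. If $\f g'$ were transitive on $\nu_-$, we would have $w\f k_-=\f h+\f g'=\f k_-$. So the complementary ideal $\f k_-\cap\f g_B$ is transitive on $\nu_-$, and $\f g_B$ has the same orbits as $\f g$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

By Proposition~\ref{p:join} we may keep the assumptions made in Section~\ref{s:dia}. We replace $G$ by the simply connected cover of the subgroup in Proposition~\ref{p:proj}. It still has $\cA\neq0$. Write $o=[e_1]$ and $y=[e_2]$, let $\ell$ be the projective line through them, and let $G_\ell$ be its stabilizer. Decompose
\[
\f h^\perp=\f a\oplus\f u\oplus\f v\oplus\f c,\qquad\f k_-^\perp=\f a\oplus\f u,\qquad(w\f k_-)^\perp=\f a\oplus\f v.
\]
In matrix terms, $\f a=T_o\ell$ is the $(1,2)$ entry, and $\f u$ and $\f v$ are the remaining off-diagonal entries of the first and second rows. The summand $\f c$ is tangent to the fiber of
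\[
\nu_-\to K_-y=\mathbb FP^{n-1},
\]
a fibration to which (F1) applies. By the proof of Proposition~\ref{p:proj}, $\f n_+\cong\f a$ as $H$-modules. We proceed according to $\mathbb F$.

\medskip\noindent\textbf{Case: $\mathbb F=\R$.} Let $w=\exp Y$ as above, with $we_1=e_2$ and $we_2=\pm e_1$. By \eqref{e:trans}, $\langle Ye_2,e_1\rangle\neq0$. Since $w$ commutes with the skew map $Y$, this forces $we_2=-e_1$.

If the fixed space of $H_0$ in $\R^{n+1}$ has dimension at most $3$, then its intersection with $\ker(w^2+1)$ is $\mathrm{span}(e_1,e_2)$. This plane is therefore $Y$-invariant, and $K_+\subset G_\ell$.

This applies when $\f c=0$. Then $K_+$ is $G_\ell$ or its identity component, and $H=K_-\cap K_+$. These are the diagrams of $\C P^n/\Z_2$ and $\C P^n$.

If $\f c\neq0$, then by (F1) the pair $(n,\f h)$ is one of
\[
(3,0),\qquad(5,\f{su}(2)),\qquad(5,\f u(2)),\qquad(9,\f{spin}(7)).
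\]
The first two give alternative (4). In the other two, $\f k_+=\f{so}(2)\oplus\f h$. For $(5,\f u(2))$ the group $K_+$ contains the center of $G$, and its image in $SO(6)$ is $SO(2)\times U(2)$ or the extension of this group by complex conjugation on $\R^4$.

We exclude the extension and the case $(9,\f{spin}(7))$. In both, a subgroup of $H$ fixing $e_1,e_2$ acts on $\R^{n-1}$ by an irreducible representation of real type. So $\Psi$ preserves $\f a$, $\f c$ and $\f u\oplus\f v=\R^2\otimes\R^{n-1}$, and on the last summand it has the form $\Psi_2\otimes\Id$. Apply Lemma~\ref{l:obs}(2) to $\f w=\f a\oplus\f u\oplus\f v$. We obtain a top eigenvector with $\dot\Psi(\alpha,\alpha)=0$ of the form
\[
\alpha=f_2\wedge(af_1+bx).
\]
Here $f_1,f_2$ is an orthonormal eigenbasis of $\Psi_2$ and $x\in\R^{n-1}$ is a unit vector.

Since $\f c\neq0$, there is a non-zero $\beta=f_1\wedge x'+\beta_{\f c}$, with $x'\perp x$, that annihilates $af_1+bx$. Then $[\alpha,\beta]=0$ and $\dot\Psi(\alpha,\beta)=0$. Also $\Psi\beta$ annihilates $f_2$, so $[\alpha,\Psi\beta]\in\f w$. This contradicts Lemma~\ref{l:obs}(1).

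One diagram remains, in dimension $12$. The group $SU(4)$ acts on $B^{13}$ with cohomogeneity one, with isotropy algebras $\f{su}(2)\subset\f{sp}(2),\ \f{su}(2)\oplus\R$ \cite{GWZ}. The center of $U(4)\subset SU(5)$ fixes the orbit $\R P^5$ and acts almost freely elsewhere. The quotient $B^{13}/S^1$ is positively curved, with link $\C P^3$ and $\cA\neq0$. It must therefore have the remaining diagram.

\medskip\noindent\textbf{Case: $\mathbb F=\OO$.} Since $H_0$ acts on $\f a$ as $SO(8)$, we have $H_0=Spin(8)$. By triality $\f n_+=\f a$. So $K_+=G_\ell=Spin(9)$ and $X=S^{25}$.

\medskip\noindent\textbf{Case: $\mathbb F=\HH$.} The group $H_0\subset Sp(1)\times Sp(1)\times Sp(n-1)$ maps onto the first two factors. If $n\geq3$, then by (F1) either $H_0$ contains $Sp(n-1)$, or $\tilde\nu_-=W^{12}$ and $H_0=Sp(1)^4$. If $n=2$, then $H_0$ is not the graph of a non-trivial homomorphism, because it is invariant under $w$, which interchanges the first two factors.

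So $H$ contains $Sp(1)\times Sp(1)$. Hence $\f a,\f u,\f v,\f c$ have no common summands, and $\f n_+=\f a$. It follows that $K_+=Sp(2)\times\Gamma$ with $\Gamma\subset Sp(n-1)$. If $\Gamma=Sp(n-1)$, we obtain the space of unit $(n+1)\times2$ quaternionic matrices modulo $Sp(2)$. If $n=2$, we obtain $\OO P^2/\Gamma$, since the $Sp(1)$ that fixes $\HH P^2\subset\OO P^2$ acts on the other singular orbit $Sp(3)/Sp(2)$ by the Hopf action (cf.\ \cite{AB}).

Suppose that $\tilde\nu_-=W^{12}$, and apply Lemma~\ref{l:obs}(2) to $\f w=\f a\oplus\f v$. This gives a top eigenvector $\alpha$ with $\dot\Psi(\alpha,\alpha)=0$. The map $\ad\alpha$ sends $\f u\oplus\f c\subset w\f k_-$ to the orthogonal complement of $\alpha$ in $\f w$. Since
\begin{equation}\label{e:count}
\dim(\f u\oplus\f c)=\dim\nu_-\geq\dim B=\dim\f w,
\end{equation}
it annihilates some $\beta\neq0$. Then $\dot\Psi(\alpha,\beta)=0$ and $[\alpha,\Psi\beta]\in\f w$, contradicting Lemma~\ref{l:obs}(1).

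\medskip\noindent\textbf{Case: $\mathbb F=\C$.} By (F1), either $H\supset SU(n-1)$, or $n=3$ and $\tilde\nu_-\in\{W^6,W^7\}$, or $n=5$ and $\tilde\nu_-=B^{13}$. We claim that $\f h$ contains $h=i\diag(1,-1,0,\dots,0)$.

If $H\supset SU(n-1)$, this holds because $\f h$ is $w$-invariant and acts non-trivially on $\f a$. For $W^6$ and $B^{13}$, the algebra $\f h$ contains the center of $\f k_-\cap w\f k_-$.

For $W^7$, we may assume that $\f h$ is diagonal. It is spanned by a generator $j=i\diag(a,a,b,c)$ of the center of $\f k_+$ and a coroot $h'$ of $\f{su}(2)\subset\f k_+$. Taking $w$ in this $SU(2)$, we have $\Ad_wj=j$ and $\Ad_wh'=-h'$. So $h'=i\diag(\mu,-\mu,r,-r)$ with $\mu\neq0$. If $r\neq0$, then $b=c$. The $SU(2)$ then lies diagonally in $SU(2)\times SU(2)$, and $r=\pm\mu$. In that case $\f h\cap\f{su}(3)$ has a zero weight on $\C^3$, which is impossible for an Aloff--Wallach space. This proves the claim.

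The weights of $h$ on $\f a$, $\f u\oplus\f v$ and $\f c$ are $2$, $1$ and $0$. Hence $\f n_+=\f a$ and $SU(2)\subset K_+\subset G_\ell$. If $H\supset SU(n-1)$, then $K_+$ corresponds to a closed subgroup $\Gamma$ of the circle $G_\ell/(SU(2)\times SU(n-1))$. In this case $X=\HH P^n/\Gamma$.

For $W^6$, $W^7$ and $B^{13}$, inequality \eqref{e:count} holds. The argument for $W^{12}$ therefore applies, unless $\f u$ and $\f v$ have a common summand. Comparing weights, this requires $W^7$, with $a=b$, $a=c$ or $a=0$. If $a=0$, there is again a zero weight on $\C^3$. We are left with
\[
\f h=\mathrm{span}\{h,\ i\diag(1,1,-3,1)\}\subset\f{su}(4).
\]

In this last case, write the elements of $\f u\oplus\f v$ as pairs of columns in $\C^2$. The operator $\Psi$ acts by scalars $\psi_{12}$ on $\f a$ and $\psi_{34}$ on the $(3,4)$ entry, and by a scalar on $\alpha_0=i\diag(1,1,0,-2)$. On the two columns it acts by
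\[
\Psi_3=\diag(\psi_{13},\psi_{23}),\qquad\Psi_4(z_1,z_2)=(\psi_{14}z_1+\theta\bar z_2,\ \psi_{24}z_2+\theta\bar z_1),
\]
where $\theta(t)\in\C$.

We first determine some signs. The functions $\psi_{12},\psi_{13},\psi_{14}$ are strictly increasing. Apply Proposition~\ref{p:end} at $t=L$, where $\nu_+$ is a round $S^2$. Since $SU(2)$ fixes $\f c$, we may take $k\xi_+=\eta$, and so $\dot\Psi\leq0$ on $\f c$. Since $\cos d(\xi_+,\eta)+\cos d(-\xi_+,\eta)\geq0$, the sum $\psi_{1m}+\psi_{2m}$ is non-increasing for $m=3,4$. Moreover, both of its terms tend to $c_m$, the constant value of $|\cdot|_L^2$ on the unit sphere of the $m$-th column. Hence $\psi_{1m}<c_m<\psi_{2m}$, and $\psi_{2m}$ is strictly decreasing.

Let $v=(v_1,v_2)$ be a top eigenvector of $\Psi_4$ at a given time. Its eigenvalue exceeds $c_4$, so convexity and \eqref{e:limsup} give $\dot\Psi_4(v,v)<0$. Also $|v_2|\geq|v_1|$, so $\dot\Psi_3(v,v)\leq0$.

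By continuity there is a time at which $\psi_{12}$ equals the top eigenvalue of $\Psi$ on $\f u\oplus\f v$. We work at this time.

Suppose that $\psi_{34}\leq\psi_{12}$. Take a top eigenvector in column $m$, which is $e_2$ if $m=3$ and $v$ if $m=4$. Adding a suitable element of $\f a$, we obtain an eigenvector $\alpha$ with $\dot\Psi(\alpha,\alpha)=0$. The phase of that element can be chosen so that $\alpha$ has a kernel vector $x\neq0$ in $\mathrm{span}(e_1,e_2,e_m)$. Let $\{m,m'\}=\{3,4\}$ and $\beta=xe_{m'}^*-e_{m'}x^*$, which commutes with $\alpha$. The reflection in $e_{m'}$ lies in $H$ up to a scalar, and under it $\alpha$ is even and $\beta$ is odd. So $\dot\Psi(\alpha,\beta)=0$ and $[\alpha,\Psi\beta]$ is odd. On odd vectors $\Psi\leq\psi_{12}$, contradicting Lemma~\ref{l:obs}(1).

Suppose now that $\psi_{34}>\psi_{12}$. Let
\[
\alpha=\alpha_0-i\sqrt3(E_{34}+E_{43})\in\f c,\qquad\beta=(\sqrt3v,-v).
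\]
On a pair of columns $(z,z')$, the map $\ad\alpha$ gives $i(z+\sqrt3z',\sqrt3z+3z')$, and $\ad\alpha_0$ gives $i(z,3z')$. So $[\alpha,\beta]=0$. The signs found above give $\Delta\geq0$, and $Z_{\f h}=0$.

To compute $\kappa$ we may subtract $\psi_{34}\Id$ from $\Psi$. Then $\Psi\alpha=\delta\alpha_0$ for some $\delta\in\R$, and $\Psi[\alpha,\Psi\alpha]=0$. Also $\Psi_3\leq0$, and $\Psi_4=\rho-\Theta$ with $\rho\leq0$, $\Theta\geq0$ and $\Theta v=0$. With $u=(\Psi_3-\rho)v$ we find
\begin{gather*}
p=i(\sqrt3u,3u),\qquad q=-i\delta(\sqrt3v,-3v),\qquad Z=i\delta(\sqrt3\Psi_3v,-3\rho v),\\
\kappa=3\Psi_3(u,u)+9\rho|u|^2-9\big(\Theta(iu,iu)-\delta\Theta(iu,iv)+\delta^2\Theta(iv,iv)\big)\leq0.
\end{gather*}
This contradicts Proposition~\ref{p:conv}(2), and Theorem A is proved. \qed

\section{Proof of Theorem B}\label{s:B}

The spaces of types (2) and (3) are isometric quotients of positively curved spaces. Consider a diagram $(G,H,G,K)$ with a fixed point, and let $\nu=K/H$. We may assume that $K\neq G$, since otherwise $X$ is a suspension, and that $\dim X\geq3$.

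As in \cite{HS}, we write $X=(G*\nu)/K$. The join will not be positively curved, but we only need its horizontal planes. Give $G$ a left invariant, right $K$-invariant cometric $\Psi_1$, and give $\nu$ an invariant cometric $\Psi_2$. The quotient has cometric $\csc^2t\,\Psi_1+\sec^2t\,\Psi_2$ on $\f h^\perp$, for $0<t<\pi/2$. Let $E_i$ be the unnormalized sectional curvature of $\Psi_i$ minus the squared area. The curvature formula for a join and O'Neill's formula give
\begin{equation}\label{e:join}
\cR\geq|U\wedge V|^2+\csc^6t\,E_1(\alpha,\beta)+\sec^6t\,E_2(\alpha_{\f k},\beta_{\f k}).
\end{equation}

It will suffice to obtain a positive lower curvature bound on the principal part. Indeed, in all our constructions $X$ is, near each singular orbit, a quotient of a join whose collapsing factor has diameter less than $\pi$, possibly multiplied by a Lie group. A geodesic in such a join cannot meet that end at an interior point without staying in it. So the principal part is convex, and by \cite{P2} its completion $X$ has the same lower bound.

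\medskip\noindent\textbf{Case: $K$ lies in an admissible subgroup $R$.} Let $\Psi_1=N(\Id+\Pi_{\f r})$. By \eqref{e:cheeger}, $E_1\geq0$ on $\f h^\perp$ for large $N$. If $\nu=S^0$, then $X$ is the quotient of the suspension of $G/H$ by an isometric involution. Otherwise choose $\Psi_2$ with $\sec\geq1$ and small diameter, and apply \eqref{e:join}.

\medskip\noindent\textbf{Case: $K$ lies in no admissible subgroup.} For a flag manifold, $K_0$ is either admissible or equal to $H_0$, and in the latter case $|K/H_0|=2$ by Synge's theorem. Either way $K$ lies in an admissible subgroup. So by (F1) and (F3), $G/H$ is covered by an Aloff--Wallach space, and $K\cap SU(3)$ is a copy of $U(2)$ other than the admissible one, $R$.

The two copies meet in a maximal torus $T$, which contains $H\cap SU(3)$. A central circle of $G$ acts through right translations in $T$. We may therefore take $G=SU(3)$ and construct a right $T$-invariant metric.

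Choose smooth functions $f_1,f_2\geq0$ with no common zero, such that $(f_1,f_2)=(\csc^2t,0)$ for $t\leq\pi/6$ and $(f_1,f_2)=(0,\sec^2t)$ for $t\geq\pi/4$. Put
\[
\Psi=N\csc^2t\,\Id+cN\sec^2t\,\Pi_{\f t}+\Psi_*,\qquad\Psi_*=M(f_1\Pi_{\f r}+f_2\Pi_{\f k}),\qquad M=\mu N^{2/3}.
\]
We choose first $\mu$, then $c$, and then $N$ large. The positive constants $c_i$ below do not depend on them.

For $t\leq\pi/6$, the metric is that of $(G/H*S^1)/S^1$, where $S^1=T/H$ and $G/H$ has cometric $N\,\Id+M\Pi_{\f r}$. By \eqref{e:cheeger} and admissibility, the unnormalized curvature of $G/H$ on orthonormal pairs is at least $c_1M^3=c_1\mu^3N^2$. The squared area is at most $4N^2$. So $\sec\geq1$ on this region.

For $t\geq\pi/4$, apply \eqref{e:join} with $\Psi_1=N\,\Id$ and $\Psi_2=M\,\Id+cN\Pi_{\f t}$. Linearly independent vectors in $\f k\cap\f h^\perp$ do not commute, and $M(M+cN)=o(M^3)$. So $E_2\geq c_2M^3|\alpha_{\f k}\wedge\beta_{\f k}|^2$ by \eqref{e:cheeger}. For orthonormal $\alpha,\beta$ we obtain
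\[
\frac{\cR-\tfrac12|U\wedge V|^2}{N^2}\geq-8+\tfrac14N|[\alpha,\beta]|^2+c_2\mu^3|\alpha_{\f k}\wedge\beta_{\f k}|^2+\tfrac12c(|\alpha_{\f t}|^2+|\beta_{\f t}|^2).
\]
The last three terms have no common zero, because $K$ is admissible for the flag manifold $G/T$. So the right side is positive for large parameters. The same conclusion follows for all pairs, and $\sec\geq1/2$ on this region.

Now replace $\Psi$ by $\Psi+s\,\Id+s'\Pi_{\f t}$, with $s,s'>0$ constant. These are Cheeger deformations with bounded action fields, so a positive lower bound persists on the two outer regions. By \eqref{e:cheeger}, $\cR$ is non-decreasing in $s$ and $s'$. By compactness, it suffices to show that each plane over $[\pi/6,\pi/4]$ has $\cR>0$ for \emph{some} $s,s'$. If $[\alpha,\beta]\neq0$, this follows from \eqref{e:cheeger}.

Let $[\alpha,\beta]=0$, with $|\beta|=1$ and $\alpha\perp\beta$. By Lemma~\ref{l:curv}, letting $s\to\infty$, it is enough to find $s'$ for which
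\begin{equation}\label{e:limit}
\kappa-\tfrac14\Delta+\lambda\zeta+\tfrac12\lambda^2\Psi''(\beta,\beta)>0.
\end{equation}
Adding $\tau(t)\Pi_{\f t}$ to a $T$-equivariant cometric adds $3\tau|p_{\f t}|^2$ to $\kappa$ and $-3\tau'Q(p_{\f t},\beta)$ to $\zeta$. To check this, substitute in the definitions. The other terms cancel, because $\ad\alpha_{\f t}$ and $\ad\beta_{\f t}$ commute with each other and with $\Psi$, and annihilate the form $Q([\cdot,\cdot],\cdot)$.

So \eqref{e:limit} holds for large $s'$ if $p_{\f t}\neq0$. It also holds if $\alpha=0$, since $\Psi''\geq N\,\Id$. Assume then that $p_{\f t}=0$ and $\alpha\neq0$. The terms $\kappa$ and $\zeta$ are now those of $\Psi_*$, so
\[
\kappa=O(M^3)|\alpha|^2,\qquad\zeta=O(M^2)|\alpha|.
\]
We have $p_{\f t}=M(f_1[\alpha_{\f r},\beta_{\f r}]_{\f t}+f_2[\alpha_{\f k},\beta_{\f k}]_{\f t})$. The two brackets are multiples of independent coroots, so one of them vanishes. Both $R$ and $K$ are admissible for $G/T$, so $\alpha$ and $\beta$ are not both orthogonal to $\f t$. By compactness, the trace of $\Pi_{\f t}$ on $\mathrm{span}(\alpha,\beta)$ is at least $c_3$.

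On this plane $\Pi_{\f t}$ has rank one, and $\Psi'=-a_1N\,\Id+a_2cN\Pi_{\f t}+O(M)$, where $a_1$ and $a_2$ are bounded and bounded away from zero. Hence $-\frac14\Delta\geq c_4cN^2|\alpha|^2$. For $c$ large compared with $\mu^3$, this dominates $\kappa$. Finally $\zeta^2=O(\mu^4N^{8/3})|\alpha|^2$ is small compared with $cN^3|\alpha|^2$, and \eqref{e:limit} follows. \qed

\section{Proof of Corollary C}\label{s:C}

Consider a diagram $(G,H,G,K)$ that is not a suspension, with $G/H$ covered by a rank one symmetric space of dimension at least $2$. Replace $G$ by its transitive simple factor, taken simply connected. By (F1), with one exception, $K$ normalizes a subgroup $H'\subset H$ for which $Y=G/H'$ is a rank one symmetric space. We take $H'=Sp(n)$ for the fibration $\C P^{2n+1}\to\HH P^n$, and $H'=H_0$ otherwise. Then $X=(Y*\nu)/K$ is a twisted join.

The exception is the fibration $S^{15}\to S^8$. There $K=Spin(8)$, and $H$ is $Spin(7)$ or its product with the center of $Spin(9)$. So $X$ is $\OO P^2$ or $\OO P^2/\Z_2$.

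If $\dim X\geq26$, the principal orbit in type (1) is covered by a rank one symmetric space and the exception does not occur. The spaces of type (3) in these dimensions are quotients of round spheres. This proves (1).

The links of a Riemannian orbifold are spherical space forms. The singular locus is a union of non-principal orbits, and the local group at a singular point fixes no normal direction. By \eqref{e:dense}, the corresponding link has diameter at most $\pi/2$, so Theorem A applies.

Suspensions of space forms are quotients of round spheres. In the twisted joins constructed above and in Proposition~\ref{p:join}, both factors are now covered by spheres, and by (F2) the lifted actions are linear. These spaces are therefore also quotients of round spheres. In type (3), the link $\C P^3$ excludes $B^{13}/S^1$, and all the other entries are quotients of a round sphere or of $\OO P^2$. This proves (2). \qed

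\end{document}
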